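\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The plasma problem with arbitrary current]{The plasma problem with arbitrary current \\ beyond the Berestycki--Brezis exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the {\em plasma problem}
$$
-\Delta u=u_+^p \ \hbox{ in } \Om, \qquad u=\hbox{constant} \ \hbox{ on } \partial\Om, \qquad \int_\Om u_+^p\,dx=I,
$$
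in a smooth bounded domain of $\R^N$, $N\ge3$. The current $I>0$ is given and the boundary value is unknown. Berestycki and Brezis solved the problem for every $I$ when $p<\frac N{N-2}$, a bound which is sharp in a ball. We prove that, if $\Om$ has non-trivial reduced $\Z_2$-homology, the problem is solvable for every $I$ at $p=\frac N{N-2}$, including the values of $I$ at which blow-up may occur. For $p$ in an explicit interval above $\frac N{N-2}$ we find infinitely many solutions for every $I$.

In particular, in a non-contractible domain of $\R^3$ there is a solution for all $I>0$ and all $1<p<5$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The equation $-\Delta u=u_+^p$, $p>1$, is a standard model for the equilibrium of a confined plasma, which occupies the region $\{u>0\}$, see \cite{Te,BB}. It also describes a self-gravitating polytropic gas with density $u_+^p$, and the steady states of the Keller--Segel system with porous medium diffusion, see \cite{BCL}.

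Let $\Om\subset\R^N$, $N\ge3$, be a smooth bounded domain. Given $I>0$, the plasma problem asks for a function $u$ and a number $\g$ such that
\begin{equation}\label{P}
-\Delta u=u_+^p \ \hbox{ in } \Om, \qquad u=-\g \ \hbox{ on } \partial\Om, \qquad \int_\Om u_+^p\,dx=I.
\end{equation}
When $\g>0$ the plasma is enclosed by a free boundary inside $\Om$. In terms of $v=u+\g$ the first two conditions become
\begin{equation}\label{Pv}
-\Delta v=(v-\g)_+^p \ \hbox{ in } \Om, \qquad v=0 \ \hbox{ on } \partial\Om.
\end{equation}
We call $\int_\Om(v-\g)_+^p$ the {\em mass} of $(v,\g)$. For $p<\frac{N+2}{N-2}$, the solutions of \eqref{Pv} with mass $I$ are the critical points in $H^1_0(\Om)\times\R$ of
\begin{equation}\label{J}
J(v,\g)=E_\g(v)-I\g, \qquad E_\g(v)=\frac12\int_\Om|\nabla v|^2-\frac1{p+1}\int_\Om(v-\g)_+^{p+1}.
\end{equation}

Berestycki and Brezis \cite{BB} proved that \eqref{P} is solvable for every $I$ and every $\Om$ if $p<\frac N{N-2}$. In this range the energy $\F(v)=\max_\g J(v,\g)$ is coercive, and much is known about uniqueness and asymptotics, see \cite{BJ,BJWW,CM} and their references. At $p=\frac N{N-2}$ the energy is bounded below only if $I$ does not exceed a dimensional constant $M_*$, which for $N=3$ is the Chandrasekhar mass. For larger $p$ it is never bounded below. In both cases there is no solution in a ball when $I$ is large, see \cite{BM,Or} and Remark \ref{r:ball}.

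This leaves the question of whether, in other domains, the theorem of \cite{BB} holds for $p\ge\frac N{N-2}$. We answer it under the topological condition used by Bahri and Coron \cite{BC} for the Sobolev exponent.

\begin{thm}\label{t:main}
Suppose that $H_d(\Om;\Z_2)\ne0$ for some $d\ge1$. Take the largest such $d$ and set
$$
\overline p=\frac N{N-2}+\frac{2\min\{d,N-2\}}{(N-2)^2}.
$$
\begin{enumerate}
\item[(i)] If $p=\frac N{N-2}$, problem \eqref{P} has a solution for every $I>0$.
\item[(ii)] If $\frac N{N-2}<p<\overline p$, then for every $I>0$ problem \eqref{P} has a sequence of solutions with $\g\to+\infty$.
\end{enumerate}
\end{thm}

If $d\ge N-2$, then $\overline p$ is the Sobolev exponent $\frac{N+2}{N-2}$. For smaller $d$ we do not claim that $\overline p$ is optimal. A smooth non-contractible domain of $\R^3$ has $d\in\{1,2\}$, see \cite{BC}. Together with \cite{BB} this gives the following.

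\begin{cor}
Let $\Om\subset\R^3$ be non-contractible. Then \eqref{P} is solvable for all $I>0$ and all $1<p<5$, and it has infinitely many solutions if $3<p<5$.
\end{cor}

The closest earlier work is that of Wang and Ye \cite{WY}, see also \cite{Wo,ST}. For $p=\frac N{N-2}$ they classified the entire solutions, proved an inequality of Moser--Trudinger type and studied blow-up, showing that the equation behaves like the two-dimensional Liouville equation. Solutions of \eqref{Pv} with one or several spikes are studied in \cite{FW,We,LP}. There the number of spikes is fixed and a parameter equivalent to $\g$ tends to infinity, so the mass cannot be prescribed freely. We know of no previous result giving solvability for all $I$, at any $p\ge\frac N{N-2}$, in domains without symmetry.

\

\noindent The two parts of Theorem \ref{t:main} present different difficulties, which can be read from the scaling. Set
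\begin{equation}\label{theta}
\theta=\frac{(N-2)p-N}2, \qquad \e(\g)=\g^{-\frac{p-1}2}.
\end{equation}
For large $\g$ a spike has width $\e(\g)$, mass $M_*\g^{-\theta}$ and energy $c_*\g^{1-\theta}$, where $M_*,c_*>0$ depend on $N$ and $p$.

In case (i) we have $\theta=0$. If $kM_*<I<(k+1)M_*$, functions with very negative energy concentrate part of their mass near at least one and at most $k$ points. This allows a min-max scheme like those of \cite{DJLW,Dj,DM} for Liouville equations. We do not need the full topology of the sub-levels. As Battaglia, Jevnikar, Malchiodi and Ruiz \cite{BJMR} did with retractions onto closed curves, we test the concentration measures only through their push-forward by a fixed map, here from $\overline\Om$ to $S^d$. Schemes of this kind usually exclude the multiples of the critical mass. We include them by showing that blow-up can occur only when the mass approaches its limit {\em from above}. The reason is that each component of the plasma has mass at least $M_*$.

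In case (ii) an arbitrarily small mass can collapse, and we work at high energy levels instead. We use $k\to\infty$ spikes placed along a $d$-cycle, with $\g^\theta$ proportional to $k$. The energy must then be estimated with an error smaller than the contribution of a {\em single} spike. For the upper bound we superpose the spikes through their Euclidean norm, which creates no positive interaction even when they collide. For the lower bound we prove an improved inequality for spread functions, in the spirit of \cite{CL}, with an explicit Coulomb remainder. The condition $p<\overline p$ makes this remainder negligible. Compactness is then recovered from a bound on the Morse index.

\

\noindent Section \ref{s:prel} contains the limit profile and some known tools. In Section \ref{s:test} we build a cycle of configurations and two families of test functions on it. Section \ref{s:ineq} gives the improved inequalities and the resulting linking properties. Compactness is treated in Section \ref{s:comp}, and Theorem \ref{t:main} is proved in Section \ref{s:minmax}.

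\section{Notation and preliminaries}\label{s:prel}

\noindent From now on $\frac N{N-2}\le p<\frac{N+2}{N-2}$, that is, $0\le\theta<1$. We write
$$
H=H^1_0(\Om), \qquad \|v\|^2=\int|\nabla v|^2, \qquad m=1+\frac1p, \qquad \kappa=\frac{N-2}N.
$$
Functions on $\Om$ are extended by zero, and $\|\cdot\|_q$ is the $L^q$ norm. For a functional $f$ we set $f^a=\{f\le a\}$. Homology and degrees are taken modulo $2$ unless other coefficients are shown. From \eqref{theta} we have
$$
\g^2\e(\g)^{N-2}=\g^{p+1}\e(\g)^N=\g^{1-\theta}.
$$

\begin{pro}\label{p:U} {\rm (\cite{BL,FW,WY})}
The equation $-\Delta U=(U-1)_+^p$ has exactly one positive radial solution $U\in D^{1,2}(\R^N)$. It is decreasing, and for some $R>0$ it satisfies $U(x)\le(R/|x|)^{N-2}$, with equality for $|x|\ge R$. It minimizes $\|w\|$ among the functions $w\in D^{1,2}(\R^N)$ with the same value of $\int(w-1)_+^{p+1}$. If $\theta=0$, every bounded non-zero solution in $D^{1,2}(\R^N)$ is a translate of $U$.
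\end{pro}

Here the radial minimizer comes from the zero mass case of \cite{BL}, radial uniqueness follows by scaling, and the last assertion is the classification in \cite{WY}. We also write $U(r)$ for the radial profile, and we set
$$
K=\frac12\|U\|^2, \qquad M_*=\int(U-1)_+^p, \qquad A_*=\int(U-1)_+^{p+1}, \qquad c_*=(1-\kappa)K.
$$
Testing the equation with $U$ and using Pohozaev's identity, we get
\begin{equation}\label{ids}
2K=A_*+M_*, \qquad \frac{A_*}{p+1}=\kappa K.
\end{equation}
If $\theta=0$, then $\kappa=1/p$, $A_*=mK$ and $M_*=c_*$. By dilation, the minimality of $U$ gives
\begin{equation}\label{sob}
\frac12\|w\|^2\ge K\left(\frac1{A_*}\int(w-1)_+^{p+1}\right)^\kappa \qquad \hbox{for all } w\in D^{1,2}(\R^N).
\end{equation}

We shall use \eqref{sob} in dual form. Let $c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. For $0\le f\in L^1\cap L^m$ put
$$
\D(f)=c_N\iint\frac{f(x)f(y)}{|x-y|^{N-2}}\,dx\,dy=\sup_{\|w\|\le1}\left(\int fw\right)^2,
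$$
so that
\begin{equation}\label{young}
\frac12\|w\|^2\ge\int fw-\frac12\D(f).
\end{equation}

\begin{lem}\label{l:dual}
For every such $f$ and every $\alpha>0$,
\begin{equation}\label{dual}
\big(2K\alpha^\kappa\D(f)\big)^{1/2}\le\|f\|_1+(\alpha A_*)^{\frac1{p+1}}\|f\|_m.
\end{equation}
If $\theta=0$, then
\begin{equation}\label{hls}
\D(f)\le\frac2m\left(\frac{\|f\|_1}{M_*}\right)^{2/N}\|f\|_m^m.
\end{equation}
\end{lem}

\begin{proof}
If $\|w\|^2\le2K\alpha^\kappa$, then $\int(w-1)_+^{p+1}\le\alpha A_*$ by \eqref{sob}. Since $w\le1+(w-1)_+$, H\"older's inequality gives \eqref{dual}.

Let $\theta=0$ and $f\ne0$. Choose $\alpha$ so that the last term in \eqref{dual} equals $A_*\|f\|_1/M_*$, that is,
$$
\alpha^{-\kappa}=A_*^{-1}(\|f\|_1/M_*)^{-m}\|f\|_m^m.
$$
By \eqref{ids} we obtain $\D(f)\le2K\alpha^{-\kappa}(\|f\|_1/M_*)^2$. This is \eqref{hls}, because $A_*=mK$ and $2-m=2/N$.
\end{proof}

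Inequality \eqref{hls} is known, see \cite{WY,BCL}. Next we recall the a priori estimate of Gidas and Spruck. Solutions of \eqref{Pv} in $H$ are classical and non-negative.

\begin{lem}\label{l:gs}
Solutions of \eqref{Pv} satisfy $\|v\|_\infty\le C(1+|\g|)$, with $C=C(\Om,p)$. A set of solutions whose masses and values of $\g$ are bounded above is relatively compact in $C^2(\overline\Om)\times\R$.
\end{lem}

\begin{proof}
If the estimate fails, rescaling at maximum points gives a bounded positive solution of $-\Delta w=w^p$, either in $\R^N$ or in a half-space with zero boundary values. This is impossible, see \cite{GS}. Since $v\ge0$, a solution with mass $M$ has $\g\ge-(M/|\Om|)^{1/p}$. The second assertion now follows from elliptic regularity.
\end{proof}

\begin{rem}\label{r:ball}
In a ball every solution $u$ of \eqref{P} is radial by \cite{GNN}, hence a rescaling of $U-1$. Therefore $I\le C\min\{u(0)^p,u(0)^{-\theta}\}\le C$. So the assumption on $\Om$ in Theorem \ref{t:main} cannot simply be dropped.
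\end{rem}

Finally, we need the standard upper bound on the Morse index.

\begin{pro}\label{p:morse} {\rm (\cite{MP,LS})}
Let $f$ be a $C^2$ functional on a Hilbert space. Assume that $f$ satisfies the Palais--Smale condition and that $\nabla f$ is a compact perturbation of the identity. Let $a<a'<b<b'$, and suppose that the map $H_q(f^b,f^a)\to H_q(f^{b'},f^{a'})$ induced by inclusion is not zero. Then $f$ has a critical point with value in $[a,b']$ and Morse index at most $q$.
\end{pro}

Indeed, this map factors through the homology of a pair of sub-levels of any sufficiently close Marino--Prodi perturbation of $f$. The perturbation thus has a non-degenerate critical point of index $q$, and the index does not increase in the limit.

\section{The topological cycle and test functions}\label{s:test}

\noindent The assumption on $\Om$ enters only through the next lemma.

\begin{lem}\label{l:top}
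There are a closed smooth $d$-manifold $V$ and smooth maps $h:V\to\Om$ and $\pi:\overline\Om\to S^d$ such that $\pi\circ h$ has degree $1$ modulo $2$.
\end{lem}

\begin{proof}
Since $d$ is maximal, $H_j(\Om;\Z)$ is finite of odd order for $j>d$, and $H_d(\Om;\Z)$ has no $2$-torsion. Let $\Z_{(2)}$ be the ring of fractions with odd denominator. Then $H^j(\overline\Om;G)=0$ for all $j>d$ and all $\Z_{(2)}$-modules $G$. Hence a non-zero class in $H^d(\overline\Om;\Z_2)$ lifts to $H^d(\overline\Om;\Z_{(2)})$. The homotopy groups of the localized sphere $S^d_{(2)}$ are $\Z_{(2)}$-modules, so by obstruction theory the lift is induced by a map $\overline\Om\to S^d_{(2)}$.

The space $S^d_{(2)}$ is a telescope of self-maps of $S^d$ of odd degree, see \cite{HMR}. By compactness the map lands in a finite part of the telescope. We obtain $\pi:\overline\Om\to S^d$, which we may take smooth, acting non-trivially on some class of $H_d(\Om;\Z_2)$. By Thom's theorem \cite{Th}, this class is represented by a smooth map $h:V\to\Om$ from a closed manifold.
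\end{proof}

Fix $k\ge1$ and put $n=k(d+1)$. Let $CV$ be the cone obtained from $[0,2]\times V$ by collapsing $\{0\}\times V$, and let
$$
X=(CV)^k/\mathfrak S_k
$$
be its $k$-th symmetric product. For $\zeta=[(t_1,q_1),\dots,(t_k,q_k)]\in X$ we write
$$
x_i=h(q_i), \qquad \sigma_\zeta=\sum_{i=1}^kt_i\delta_{x_i},
$$
and we set $\partial X=\{\max_it_i=2\}$. This is a variant of the cone over the formal barycenters of \cite{BC}.

The pair $(X,\partial X)$ is a compact polyhedral pair of dimension $n$. It is a manifold with boundary away from the set where some $t_i$ vanishes or two entries coincide. That set has codimension $d+1\ge2$, so there is a fundamental class $[X]\in H_n(X,\partial X)$. A continuous map $X\to\R^n$ therefore has a degree at each point outside the image of $\partial X$.

We now introduce a map which records the position of a measure relative to $k$ fibres of $\pi$. Identify $S^d$ with $\R^d\cup\{\infty\}$ and use the maximum norm on $\R^d$. Let
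$$
\ell=\frac1{20\lceil k^{1/d}\rceil},
$$
choose distinct points $z_1,\dots,z_k\in20\ell\,\Z^d\cap[0,1)^d$, and define on $\overline\Om$
$$
\xi_i=\frac{\pi-z_i}\ell, \qquad \eta_i=\min\{1,(3-|\xi_i|)_+\}.
$$
Where $\pi=\infty$ we put $|\xi_i|=\infty$ and $\eta_i\xi_i=0$. The sets $\{|\xi_i|\le5\}$ are disjoint. Since $\pi$ is Lipschitz, there is $c_0>0$, independent of $k$, such that
\begin{equation}\label{lip}
|x-y|\ge c_0\min\{1,\ell|\xi_i(x)-\xi_i(y)|\} \qquad \hbox{if } x,y\in\overline\Om \hbox{ and } |\xi_i(x)|\le5.
\end{equation}
For a finite measure $\nu$ on $\overline\Om$ and $s>0$, define the points of $\R^n$
$$
\Theta(\nu)=\left(\int\eta_i\,d\nu,\ \int\eta_i\xi_i\,d\nu\right)_{i=1}^k, \qquad \z_s=\big((s,0),\dots,(s,0)\big).
$$
Let $X_0$ be the set of $\zeta\in X$ whose entries can be labelled so that $t_i>0$ and $|\xi_i(x_i)|<4$ for every $i$. This labelling is unique, and we always use it on $X_0$.

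\begin{lem}\label{l:deg}
{\rm (a)} For $0<s<2$, the map $\zeta\mapsto\Theta(\sigma_\zeta)$ omits $\z_s$ on $\partial X$ and has degree $1$ at $\z_s$.

{\rm (b)} Let $\nu\ge0$ have total mass at least $2$ and be concentrated on $k$ open balls of radius $c_0\ell/2$. Then $\Theta(\nu)\ne\z_{1/k}$.
\end{lem}

\begin{proof}
(a) If $\Theta(\sigma_\zeta)=\z_s$, each of the $k$ disjoint sets $\{\eta_i>0\}$ contains an atom of $\sigma_\zeta$. Hence $\zeta\in X_0$, $\xi_i(x_i)=0$ and $t_i=s$. Near these points the map is the product of the maps $(t,q)\mapsto(t,t\,\xi_i(h(q)))$. Each of them has the degree of $\pi\circ h$.

(b) By \eqref{lip}, if one of the balls meets $\{\eta_i>0\}$, then $|\xi_i|<4$ on it and the oscillation of $\xi_i$ on it is at most $1$. Suppose $\Theta(\nu)=\z_{1/k}$. Then each set $\{\eta_i>0\}$ meets exactly one ball, and different sets meet different balls. The condition $\int\eta_i\xi_i\,d\nu=0$ forces $|\xi_i|\le1$, and so $\eta_i=1$, on that ball. The total mass of $\nu$ is then $1$, a contradiction.
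\end{proof}

\

\noindent We turn to the test functions. Fix $0<\delta<\dist(h(V),\partial\Om)$. For $x\in h(V)$ and $\e>0$ let
$$
W_{\e,x}(y)=\big(U(|y-x|/\e)-U(\delta/\e)\big)_+, \qquad W_{0,x}=0.
$$
These functions vanish outside $B_\delta(x)$, satisfy $\|W_{\e,x}\|^2\le2K\e^{N-2}$, and depend continuously in $H$ on $(\e,x)$. To superpose them we use the convexity inequality for gradients, see \cite[Theorem 7.8]{LL}.

\begin{lem}\label{l:sum}
Let $v_1,\dots,v_k\in H$ be non-negative and let $v=(\sum_iv_i^2)^{1/2}$. Then $v\in H$ depends continuously on the $v_i$, and
$$
E_\g(v)\le\sum_iE_\g(v_i) \qquad \hbox{for all } \g\ge0.
$$
\end{lem}

\begin{proof}
On $\{v>0\}$ we have $\nabla v=\sum_i(v_i/v)\nabla v_i$, and on $\{v=0\}$ all the gradients vanish almost everywhere. This gives $|\nabla v|^2\le\sum_i|\nabla v_i|^2$, and continuity follows by dominated convergence. Moreover $(s-\g)_+^{p+1}/s^2$ is non-decreasing in $s>0$. Hence $\sum_i(v_i-\g)_+^{p+1}\le(v-\g)_+^{p+1}$.
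\end{proof}

\subsection{The case $\theta=0$}
For $v\in H$ let $\g(v)$ be the unique number such that $\rho_v=(v-\g(v))_+^p$ has integral $I$. Then $\F(v)=J(v,\g(v))$. The map $v\mapsto\rho_v$ is continuous from $L^{p+1}$ to $L^m$, and $\F$ is of class $C^1$ with $\nabla\F(v)=v-(-\Delta)^{-1}\rho_v$. By \eqref{young},
\begin{equation}\label{Fdual}
\F(v)=\frac12\|v\|^2-\int\rho_vv+\frac1m\|\rho_v\|_m^m\ge\frac1m\|\rho_v\|_m^m-\frac12\D(\rho_v).
\end{equation}
Put $v_{\lambda,x}=\lambda W_{\e(\lambda),x}$ for $\lambda>0$, and $v_{0,x}=0$. Since $\|v_{\lambda,x}\|^2\le2K\lambda$, for each $\Lambda>0$ we get a continuous map
$$
\Phi_\Lambda:X\to H, \qquad \Phi_\Lambda(\zeta)=\Big(\sum_iv_{\Lambda t_i,x_i}^2\Big)^{1/2}.
$$

\begin{pro}\label{p:test1}
Let $\theta=0$ and $I>kM_*$. Then $\F\circ\Phi_\Lambda\to-\infty$ uniformly on $\partial X$ as $\Lambda\to\infty$. Moreover, $\g(\Phi_\Lambda(\zeta))>0$ for all $\zeta\in\partial X$ if $\Lambda$ is large.
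\end{pro}

\begin{proof}
As $\lambda\to\infty$ we have $\int v_{\lambda,x}^p\to\int_{\R^N}U^p=+\infty$. This proves the second assertion.

For the first one, consider on $[0,\infty)$ the continuous concave function
$$
G(s)=K-\frac1{p+1}\int(U-s)_+^{p+1}-M_*s.
$$
It satisfies $G'(1)=0$ and $G(1)=c_*-M_*=0$, and it is strictly concave near $1$. Thus $G\le0$ and $G(0)<0$. Since $I/k>M_*$, there is $\beta>0$ with $G(s)-(I/k-M_*)s\le-2\beta$ for all $s\ge0$.

The integral in $G$ is uniformly continuous in $s$, and $U(\delta/\e(\lambda))\to0$. Writing $\g=\lambda s$ and rescaling, we find $\lambda_0$ such that
$$
E_\g(v_{\lambda,x})-\frac Ik\g\le-\beta\lambda \qquad \hbox{for all } \lambda\ge\lambda_0,\ \g\ge0.
$$
For $\lambda\le\lambda_0$ and $\g\ge0$ the left-hand side is at most $K\lambda_0$. On $\partial X$ some $t_i$ equals $2$. For large $\Lambda$, Lemma \ref{l:sum} with $\g=\g(\Phi_\Lambda(\zeta))$ therefore gives $\F(\Phi_\Lambda(\zeta))\le-2\beta\Lambda+kK\lambda_0$.
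\end{proof}

\subsection{The case $\theta>0$}
Here $I$ is fixed, $p<\overline p$ and $k\to\infty$. Constants are independent of $k$, and $o(1)$ refers to this limit, uniformly in all other variables. The function $g_k(\g)=kc_*\g^{1-\theta}-I\g$ attains its maximum $a_k$ at a point $\g_k$. With $\omega_k=\g_k^{1-\theta}$ we have
\begin{equation}\label{gk}
\g_k^\theta=\frac{(1-\theta)kc_*}I, \qquad g_k(s\g_k)=kc_*\omega_k\big(s^{1-\theta}-(1-\theta)s\big), \qquad a_k=\theta kc_*\omega_k.
\end{equation}
Let $\e_k=\e(\g_k)$, so that $\e_k^{N-2}$ is a constant multiple of $k^{-1-1/\theta}$. We claim that, for some $\sigma>0$,
\begin{equation}\label{small}
\e_k^{N-2}\Big(k\ell^{2-N}+\sum_{i\ne j}|z_i-z_j|^{2-N}\Big)=O(k^{-\sigma}).
\end{equation}
Indeed, let $d'=\min\{d,N-2\}$ and note that $d\le N-1$. The expression in parentheses is at most
$$
Ck\ell^{2-N}\sum_{1\le r\le1/\ell}r^{d+1-N}\le Ck^{1+(N-2)/d'}\log k.
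$$
The condition $p<\overline p$ says exactly that $(N-2)/d'<1/\theta$, and \eqref{small} follows.

Let $Y=X\times[\g_k/2,2\g_k]$, with its natural boundary $\partial Y$ and fundamental class $[Y]\in H_{n+1}(Y,\partial Y)$. Define $\Phi:Y\to H\times\R$ by
$$
\Phi(\zeta,\g)=(\varphi_{\zeta,\g},\g), \qquad \varphi_{\zeta,\g}=\g\Big(\sum_iW^2_{t_i^{1/N}\e(\g),\,x_i}\Big)^{1/2}.
$$

\begin{pro}\label{p:test2}
There is $c_1>0$ such that, for large $k$,
$$
\max_YJ\circ\Phi\le a_k+o(1)\,\omega_k, \qquad \max_{\partial Y}J\circ\Phi\le a_k-c_1\omega_k.
$$
\end{pro}

\begin{proof}
We have $\int(W_{\e,x}-1)_+^{p+1}\ge\e^N(A_*-C\e^{N-2})$. By Lemma \ref{l:sum} and \eqref{ids},
$$
J(\Phi(\zeta,\g))\le\g^{1-\theta}\Big(K\sum_i(t_i^\kappa-\kappa t_i)+Ck\e_k^{N-2}\Big)-I\g,
$$
and $k\e_k^{N-2}\to0$. The function $K(t^\kappa-\kappa t)$ attains its maximum $c_*$ only at $t=1$. So the right-hand side is at most $g_k(\g)+o(1)\omega_k$, and it is smaller than this by a fixed multiple of $\omega_k$ if some $t_i=2$. Finally, by \eqref{gk}, $g_k(\g)\le a_k-k\omega_k/C$ at $\g=\g_k/2$ and at $\g=2\g_k$.
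\end{proof}

\section{Improved inequalities and linking}\label{s:ineq}

\noindent We now show that the two families of test functions cannot be deformed into low sub-levels while their boundaries are kept fixed.

\subsection{The case $\theta=0$}
We first localize \eqref{hls}.

\begin{lem}\label{l:loc}
Let $\theta=0$, $0<M'<M_*$ and $r>0$. There is $L>0$ such that $\F(v)>-L$ whenever $\int_{B_r(x)}\rho_v\le M'$ for all $x\in\Om$.
\end{lem}

\begin{proof}
Every ball $B_{r/2}(z)$, $z\in\R^N$, carries mass at most $M'$. Apply \eqref{hls} to the restriction of $\rho_v$ to this ball and integrate in $z$. With $q=(M'/M_*)^{2/N}<1$ we get
$$
c_N\iint\chi(x-y)\frac{\rho_v(x)\rho_v(y)}{|x-y|^{N-2}}\,dx\,dy\le\frac{2q}m\|\rho_v\|_m^m, \qquad \chi(x)=\frac{|B_{r/2}(0)\cap B_{r/2}(x)|}{|B_{r/2}(0)|}.
$$
Choose $r'>0$ such that $\chi\ge q$ on $B_{r'}(0)$. Then $\D(\rho_v)\le\frac2m\|\rho_v\|_m^m+c_N(r')^{2-N}I^2$, and we conclude by \eqref{Fdual}.
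\end{proof}

\begin{pro}\label{p:link1}
Let $\theta=0$, $kM_*<I<(k+1)M_*$ with $k\ge1$, and $\delta\le c_0\ell/4$. There is $L>0$ with the following property. For large $\Lambda$, every continuous map $F:X\to H$ that agrees with $\Phi_\Lambda$ on $\partial X$ satisfies $\max_X\F\circ F>-L$.
\end{pro}

\begin{proof}
Take $L$ from Lemma \ref{l:loc} with $M'=I/(k+1)$ and $r=\delta$. For $v\in\F^{-L}$ the continuous function
$$
\psi_v(x)=\Big(\int_{B_\delta(x)}\rho_v-M'\Big)_+, \qquad x\in\Om,
$$
is not identically zero. So the measure $\Psi(v)=2\psi_v\,dx/\int_\Om\psi_v$ is well defined and depends continuously on $v$. There cannot be $k+1$ disjoint balls each carrying more than $M'$ of the mass of $\rho_v$. Hence $\{\psi_v>0\}$ is covered by $k$ balls of radius $2\delta$, and $\Theta(\Psi(v))\ne\z_{1/k}$ by Lemma \ref{l:deg}(b).

Suppose that $F(X)\subset\F^{-L}$. Then $\Theta\circ\Psi\circ F$ has degree $0$ at $\z_{1/k}$. If $\zeta\in\partial X$, then $\g(F(\zeta))>0$ by Proposition \ref{p:test1}, so $\rho_{F(\zeta)}$ vanishes outside the balls $B_\delta(x_i)$ with $t_i>0$. For $s\in[0,1]$ the measure
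$$
(1-s)\Psi(F(\zeta))+s\sigma_\zeta
$$
is therefore concentrated on the balls $B_{2\delta}(x_i)$, and its mass is at least $2$. By Lemma \ref{l:deg}(b) its image under $\Theta$ differs from $\z_{1/k}$. Homotopy invariance of the degree now contradicts Lemma \ref{l:deg}(a).
\end{proof}

\subsection{The case $\theta>0$}
To each $v\in H$ we associate the measure
$$
\nu_v=\frac1{A_*\omega_k}(v-\g_k)_+^{p+1}\,dx.
$$
The next lemma improves \eqref{sob} when $\nu_v$ is spread over several sets. Its constant does not depend on the number of sets.

\begin{lem}\label{l:split}
Let $D_1,\dots,D_l\subset\Om$ be measurable sets at positive mutual distance, and let $\alpha_i=\nu_v(D_i)$. Then
$$
\frac{\|v\|^2}{2\omega_k}\ge K\sum_i\alpha_i^\kappa-2c_NK^2\e_k^{N-2}\sum_{i\ne j}\frac{(\alpha_i\alpha_j)^\kappa}{\dist(D_i,D_j)^{N-2}}.
$$
\end{lem}

\begin{proof}
Replacing $v$ by $v(\e_k\,\cdot)/\g_k$, we may take $\g_k=\e_k=\omega_k=1$. We may also discard the sets with $\alpha_i=0$. Let $f_i$ be the restriction of $(v-1)_+^p$ to $D_i$. For $f=f_i$ and $\alpha=\alpha_i$, the right-hand side of \eqref{dual} is $\|f_i\|_1+\alpha_iA_*=\int vf_i$. Hence the functions $\rho_i=2K\alpha_i^\kappa f_i/\int vf_i$ satisfy
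$$
\int v\rho_i=2K\alpha_i^\kappa, \qquad \D(\rho_i)\le2K\alpha_i^\kappa, \qquad \|\rho_i\|_1\le2K\alpha_i^\kappa.
$$
Apply \eqref{young} with $f=\sum_i\rho_i$, and bound each mixed term of $\D(f)$ by $c_N\|\rho_i\|_1\|\rho_j\|_1\dist(D_i,D_j)^{2-N}$.
\end{proof}

Let $\xi_*=\min_i|\xi_i|$, and define the continuous functional
$$
Q(v)=\int\min\{1,(2\xi_*-1)_+\}\,d\nu_v.
$$
It satisfies $\nu_v(\xi_*\ge1)\le Q(v)\le\nu_v(\xi_*>1/2)$. For $\tau>0$ let
$$
\mathcal S_\tau=\{v\in H:\ \Theta(\nu_v)=\z_1,\ Q(v)\le\tau\}.
$$
We show that $J(\cdot,\g_k)$ is not much smaller than $a_k$ on $\mathcal S_\tau$, and that it exceeds $a_k$ where $Q=\tau$.

\begin{pro}\label{p:lower}
There is $\tau_0=\tau_0(N,p,d)>0$ such that, for each $\tau\in(0,\tau_0]$ and all sufficiently large $k$,
\begin{align*}
J(v,\g_k)&\ge a_k-3K\tau\omega_k && \hbox{if } v\in\mathcal S_\tau,\\
J(v,\g_k)&\ge a_k+3\tau\omega_k && \hbox{if } v\in\mathcal S_\tau \hbox{ and } Q(v)=\tau.
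\end{align*}
\end{pro}

\begin{proof}
Let $v\in\mathcal S_\tau$ and $\nu=\nu_v$. Put $T_i=\{|\xi_i|<2\}$, $\alpha_i=\nu(|\xi_i|<1)$ and $\beta_i=\nu(T_i)$. From $\Theta(\nu)=\z_1$ and $\nu(\xi_*\ge1)\le\tau$ we obtain
\begin{equation}\label{masses}
\alpha_i\le\beta_i\le1, \qquad \sum_i\alpha_i\ge k-\tau, \qquad \nu(\Om)\le k+\tau, \qquad \Big|\int_{T_i}\xi_i\,d\nu\Big|\le3\tau.
\end{equation}
Suppose that for some family of sets $D$ the remainder in Lemma \ref{l:split} is $o(1)$, and that $\sum_D\nu(D)^\kappa\ge k-\tau+e$ with $e\ge0$. By \eqref{ids} we have $E_{\g_k}(v)=\frac12\|v\|^2-\kappa K\omega_k\nu(\Om)$, and therefore
\begin{equation}\label{basic}
J(v,\g_k)\ge a_k+\big(Ke-2K\tau-o(1)\big)\omega_k.
\end{equation}

By \eqref{lip}, $\dist(T_i,T_j)\ge c_0|z_i-z_j|/2$. In view of \eqref{small} and of $\alpha_i^\kappa\ge\alpha_i$, the sets $\{|\xi_i|<1\}$ form such a family with $e=0$. This proves the first estimate.

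Now let $Q(v)=\tau$, so that $\nu(\xi_*>1/2)\ge\tau$. Since $\kappa<1$, it suffices to find a family with $e\ge c\tau^\kappa$, where $c=c(N,d)>0$.

\smallskip

\noindent{\em Case 1: $\nu(\xi_*\ge2)\ge\tau/2$.} Add the set $\{\xi_*\ge2\}$ to the previous family. It has measure at most $\tau$ and distance at least $c_0\ell$ from the other sets, so the remainder is still $o(1)$ by \eqref{small}. We can take $e=(\tau/2)^\kappa$.

\smallskip

\noindent{\em Case 2: $\nu(1/2<\xi_*<2)\ge\tau/2$.} We start from the sets $T_i$ and cut some of them in two. Let
$$
b_i=\frac1{2d}\,\nu(1/2<|\xi_i|<2), \qquad \hbox{so that} \qquad \sum_ib_i\ge\frac\tau{4d}.
$$
Consider an index $i$ with $b_i>k^{-2}$. Among the coordinates of $\xi_i$ and their opposites there is a function $\xi$ for which $g(s)=\nu(T_i\cap\{\xi>s\})$ satisfies $g(1/2)\ge b_i$. By \eqref{masses},
$$
3\tau\ge\int_{T_i}\xi\,d\nu\ge\frac14g(1/4)-2\big(\beta_i-g(1/4)\big).
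$$
Hence $g(1/4)\le9/10$, provided that $\tau\le1/120$.

Fix $\lambda>1$ such that $c_2=1-\lambda(9/10)^{1-\kappa}>0$. Let $P=\lceil\log^2k\rceil$ and $s_j=\frac14+\frac j{4P}$ for $0\le j\le P$. For large $k$ we have $\lambda^{-P}<k^{-2}<g(s_P)$. Thus there is $j<P$ with $g(s_j)\le\lambda g(s_{j+1})$. We replace $T_i$ by the two sets
$$
T_i'=T_i\cap\{\xi\le s_j\}, \qquad T_i''=T_i\cap\{\xi>s_{j+1}\}.
$$
The number $t=\nu(T_i'')$ lies in $[b_i,9/10]$, and $\nu(T_i')\ge\beta_i-\lambda t$. Consequently
$$
\nu(T_i')^\kappa+\nu(T_i'')^\kappa\ge\beta_i-\lambda t+t^\kappa\ge\beta_i+c_2b_i^\kappa.
$$

Do this for every $i$ with $b_i>k^{-2}$, and keep the other $T_i$ whole. Since $\dist(T_i',T_i'')\ge c_0\ell/(4P)$, the remainder is $O(P^{N-2}k^{-\sigma})=o(1)$ by \eqref{small}. By subadditivity of $t^\kappa$ we can take $e=c_2(\frac\tau{4d}-\frac1k)^\kappa$, which is at least $c_2(\frac\tau{8d})^\kappa$ for large $k$.
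\end{proof}

It remains to see that the test functions cross $\mathcal S_\tau$.

\begin{pro}\label{p:link2}
For large $k$, the map $\zeta\mapsto\Theta(\nu_{\varphi_{\zeta,\g_k}})$ omits $\z_1$ on $\partial X$ and has degree $1$ at $\z_1$. At each preimage of $\z_1$ one has $Q(\varphi_{\zeta,\g_k})=0$.
\end{pro}

\begin{proof}
Write $\nu=\nu_{\varphi_{\zeta,\g_k}}$, $w=\varphi_{\zeta,\g_k}/\g_k$ and $w^2=\sum_jW_j^2$. At any point $x$, the indices $j$ with $|x-x_j|\ge c_0\ell$ contribute to $w^2(x)$ at most
\begin{equation}\label{tails}
Ck(\e_k/\ell)^{2(N-2)}=o(1),
\end{equation}
by \eqref{small}. We examine when the segment joining $\Theta(\nu)$ to $\Theta(\sigma_\zeta)$ can contain $\z_1$.

If $\zeta\notin X_0$, there is $i$ such that no $x_j$ with $t_j>0$ lies in $\{|\xi_i|<4\}$. By \eqref{lip} and \eqref{tails}, $w<1$ on $\{\eta_i>0\}$. Thus $\int\eta_i\,d\nu=\int\eta_i\,d\sigma_\zeta=0$, and the segment misses $\z_1$.

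If $\zeta\in X_0$, the balls $B_{c_0\ell}(x_i)$ are disjoint. We have $w^2=W_i^2+o(1)$ on the $i$-th ball and $w=o(1)$ outside their union. Hence $\nu$ is concentrated on the balls $B_{C\e_k}(x_i)$, and
$$
\nu(B_{C\e_k}(x_i))=\frac1{A_*\e_k^N}\int_{B_{C\e_k}(x_i)}(w-1)_+^{p+1}=t_i+o(1).
$$
Since $\e_k/\ell\to0$, every coordinate of $\Theta(\nu)-\Theta(\sigma_\zeta)$ is $o(1)$. If the segment contains $\z_1$, it follows that $t_i\eta_i(x_i)=1+o(1)$ and $t_i\eta_i(x_i)\xi_i(x_i)=o(1)$. So $\xi_i(x_i)=o(1)$ and $t_i=1+o(1)$ for all $i$. In particular $\zeta\notin\partial X$, and $\nu$ is concentrated on $\{\xi_*<1/2\}$. The conclusion follows from Lemma \ref{l:deg}(a).
\end{proof}

\section{Compactness of solutions}\label{s:comp}

\noindent For $\theta=0$ the key fact is an isoperimetric inequality, which we prove by the symmetrization method of Payne and Rayner \cite{PR}.

\begin{lem}\label{l:iso}
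Let $\theta=0$, and let $(v,\g)$ solve \eqref{Pv} with $\g>0$. Then $\int_D(v-\g)^p\ge M_*$ for every component $D$ of $\{v>\g\}$.
\end{lem}

\begin{proof}
The function $u=v-\g$ belongs to $H^1_0(D)$ and solves $-\Delta u=u^p$ in $D$. Its Schwarz symmetrization $u^*$ is Lipschitz and compactly supported. Put $f=(u^*)^p$, $M(r)=\int_{B_r(0)}f$ and $s_N=|S^{N-1}|$. Talenti's differential inequality \cite{Ta} reads
$$
-s_Nr^{N-1}(u^*)'(r)\le M(r) \qquad \hbox{for almost every } r>0.
$$
We have $M'=s_Nr^{N-1}f$ and $\D(f)=s_N^{-1}\int_0^\infty M^2r^{1-N}dr$. Two integrations by parts give
$$
\frac N{p+1}\|f\|_m^m=-s_N\int_0^\infty r^N(u^*)'f\,dr\le\frac1{s_N}\int_0^\infty r^{2-N}MM'\,dr=\frac{N-2}2\D(f).
$$
For $p=\frac N{N-2}$ this says that $\D(f)\ge\frac2m\|f\|_m^m$. By \eqref{hls} we conclude that $\|f\|_1\ge M_*$.
\end{proof}

\begin{pro}\label{p:comp1}
Let $\theta=0$ and $I>0$. Let $(v_j,\g_j)$ be solutions of \eqref{Pv} with masses $I_j<I$, $I_j\to I$. Then a subsequence converges to a solution with mass $I$.
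\end{pro}

\begin{proof}
By Lemma \ref{l:gs} it is enough to exclude $\g_j\to+\infty$. In that case, by Lemma \ref{l:iso}, we may assume that $\{v_j>\g_j\}$ has a fixed number $l$ of components, with $lM_*\le I_j$.

For each $j$ choose a component $D_j$ and a point $y_j\in D_j$. Set $w_j(x)=v_j(y_j+\e(\g_j)x)/\g_j$. Then $-\Delta w_j=(w_j-1)_+^p$ in the rescaled domain, and $w_j(0)>1$. By Lemma \ref{l:gs},
$$
0\le w_j\le C, \qquad \|w_j\|^2=\frac1{\g_j}\int_\Om v_j(v_j-\g_j)_+^p\le CI.
$$
A subsequence converges locally uniformly to a bounded function $w\in D^{1,2}(\R^N)$ with $w(0)\ge1$. It solves the same equation either in $\R^N$ or in a half-space with zero boundary values.

The half-space is excluded as in \cite{EL}. Multiplying the equation by the derivative of $w$ in the normal direction and integrating shows that this derivative vanishes on the boundary, against Hopf's lemma. By Proposition \ref{p:U}, therefore, $w=U(\cdot-y)$ with $|y|\le R$. For large $j$ we then have $w_j<1$ on $\partial B_{2R}(y)$, so the rescaled component lies in $B_{2R}(y)$. Hence
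$$
\int_{D_j}(v_j-\g_j)^p\le\int_{B_{2R}(y)}(w_j-1)_+^p\longrightarrow M_*.
$$
Applying this to each of the $l$ components gives $I\le lM_*\le I_j<I$, a contradiction.
\end{proof}

For $\theta>0$ we use the Morse index. The local estimate below is the usual one for stable solutions, see \cite{BaL,Fa}.

\begin{pro}\label{p:comp2}
Let $\theta>0$, $I>0$ and $l\ge1$. There is $\overline\g$ with the following property. If $(v,\g)$ solves \eqref{Pv}, has mass at least $I$, and $E_\g$ has Morse index at most $l$ at $v$, then $\g\le\overline\g$.
\end{pro}

\begin{proof}
Assume $\g>0$ and let $u=(v-\g)_+\in H$. Since $0<\theta<1$, we can fix $q$ with $p<q<\frac{N(p-1)}2<p+1$. Call a ball $B$ {\em stable} if $E_\g''(v)$ is non-negative on $H^1_0(B\cap\Om)$.

Let $B_{2r}(x)$ be stable and let $\phi$ be a cut-off function supported in it. Testing $E_\g''(v)$ with $u\phi$ and the equation with $u\phi^2$, we get
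$$
(p-1)\int u^{p+1}\phi^2\le\int u^2|\nabla\phi|^2.
$$
Take $\phi=\chi^{\frac{p+1}{p-1}}$, where $\chi=1$ on $B_r(x)$ and $|\nabla\chi|\le2/r$. H\"older's inequality gives $\int_{B_r(x)}u^{p+1}\le Cr^{N-\frac{2(p+1)}{p-1}}$, and then
\begin{equation}\label{stable}
\int_{B_r(x)}u^q\le Cr^{N-\frac{2q}{p-1}}.
\end{equation}
The exponent of $r$ in \eqref{stable} is positive.

For $j\ge0$ let $r_j=2^{-j}\operatorname{diam}\Om$, and let $Z_j$ be the set of $x\in\Om$ for which $B_{2r_j}(x)$ is not stable. Put $Z_{-1}=\Om$. These sets decrease, and they are eventually empty because $u$ is bounded. There are at most $l$ disjoint unstable balls, so $Z_{j-1}$ is covered by $l$ balls of radius $8r_j$. Hence $Z_{j-1}\setminus Z_j$ is covered by at most $Cl$ balls of radius $r_j$ centred at its own points, and \eqref{stable} applies to each of them. Summing over $j$, we obtain $\|u\|_q\le C$ with $C$ independent of $(v,\g)$.

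It follows that $\|v\|_1\le C\|u^p\|_1\le C$, and so $|\{v>\g\}|\le C/\g$. Finally
$$
I\le\int u^p\le\|u\|_q^p\,|\{v>\g\}|^{1-p/q}\le C\g^{p/q-1},
$$
which bounds $\g$.
\end{proof}

\section{Min-max schemes}\label{s:minmax}

\subsection{Proof of Theorem \ref{t:main}(i)}
For $\mu>0$ consider
$$
\F_\mu(v)=\F(v)+\frac\mu2\|v\|^2.
$$
Let $v$ be a critical point of $\F_\mu$, and set $\lambda=(1+\mu)^{-1/(p-1)}$. Then $(\lambda v,\lambda\g(v))$ solves \eqref{Pv} with mass $\lambda^pI<I$. By Proposition \ref{p:comp1}, problem \eqref{P} is solvable as soon as $\F_\mu$ has critical points for a sequence $\mu\to0$.

If $I\le M_*$, then $\F\ge0$ by \eqref{Fdual} and \eqref{hls}. So $\F_\mu$ is coercive and weakly lower semicontinuous, and it has a minimizer.

Let now $kM_*<I<(k+1)M_*$ with $k\ge1$, and take $\delta$ and $L$ as in Proposition \ref{p:link1}. By Proposition \ref{p:test1} we can fix $\Lambda$ large, and then $\mu_0>0$ small, so that $\F_{\mu_0}\circ\Phi_\Lambda\le-L-1$ on $\partial X$. For $0<\mu<\mu_0$ define
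$$
c(\mu)=\inf_F\max_X\F_\mu\circ F,
$$
where $F:X\to H$ ranges over the continuous maps equal to $\Phi_\Lambda$ on $\partial X$. Proposition \ref{p:link1} gives $c(\mu)\ge-L$.

We apply Struwe's monotonicity argument \cite{St,Je}. The function $c$ is non-decreasing, hence differentiable almost everywhere. Let $\mu$ be a point of differentiability and let $\mu_j\downarrow\mu$. Choose admissible maps $F_j$ with $\max_X\F_{\mu_j}\circ F_j\le c(\mu_j)+(\mu_j-\mu)$. Then $\max_X\F_\mu\circ F_j\to c(\mu)$, and every $v\in F_j(X)$ with $\F_\mu(v)\ge c(\mu)-(\mu_j-\mu)$ satisfies
$$
\frac12\|v\|^2\le\frac{c(\mu_j)-c(\mu)}{\mu_j-\mu}+2\le C.
$$
If $\F_\mu$ had no bounded Palais--Smale sequence at level $c(\mu)$, the deformation lemma on a fixed ball would push $F_j$ below $c(\mu)$ for large $j$, without changing it on $\partial X$. So such a sequence exists. It has a convergent subsequence, because $v\mapsto(-\Delta)^{-1}\rho_v$ is compact. Thus $\F_\mu$ has a critical point for almost every $\mu\in(0,\mu_0)$, and \eqref{P} is solvable.

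Finally, let $I=(k+1)M_*$ with $k\ge1$. We have just found solutions with masses $I_j\uparrow I$, and Proposition \ref{p:comp1} gives one with mass $I$. \qed

\subsection{Proof of Theorem \ref{t:main}(ii)}
Fix $\tau\in(0,\tau_0]$ with $5K\tau\le c_1$, and let $k$ be large. Take $\overline\g$ from Proposition \ref{p:comp2} with $l=n+1$. Put $\Gamma=\max\{2\g_k,\overline\g\}$ and define the penalized functional
$$
\widetilde J(v,\g)=E_\g(v)-\psi(\g), \qquad \psi(\g)=I\g+(\g-\Gamma)_+^3.
$$
It is of class $C^2$ on $H\times\R$, it equals $J$ for $\g\le\Gamma$, and its gradient is a compact perturbation of the identity. For $\max\{\frac13,\frac1{p+1}\}<\lambda<\frac12$ we have
$$
\widetilde J(v,\g)-\lambda\widetilde J'(v,\g)[(v,\g)]\ge\Big(\frac12-\lambda\Big)\|v\|^2+\lambda\g\psi'(\g)-\psi(\g).
$$
Moreover $\lambda\g\psi'(\g)-\psi(\g)\ge(1-\lambda)I|\g|-C_\Gamma$ on $\R$. Hence Palais--Smale sequences are bounded, and the Palais--Smale condition holds.

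Consider the levels
$$
a=a_k-5K\tau\omega_k, \qquad a'=a_k-4K\tau\omega_k, \qquad b=a_k+\tau\omega_k, \qquad b'=a_k+2\tau\omega_k.
$$
By Proposition \ref{p:test2}, $\Phi$ maps $(Y,\partial Y)$ into $(\widetilde J^b,\widetilde J^a)$. We claim that $\Phi_*[Y]\ne0$ in $H_{n+1}(\widetilde J^{b'},\widetilde J^{a'})$. Set
$$
Z=\widetilde J^{b'}, \qquad O=\{(v,\g)\in Z:\ Q(v)<\tau\}, \qquad S=Z\cap(\mathcal S_\tau\times\{\g_k\}),
$$
and define $\Xi(v,\g)=(\Theta(\nu_v)-\z_1,\g-\g_k)\in\R^{n+1}$. The set $S$ is closed and $O$ is open in $Z$. By Proposition \ref{p:lower}, $S$ is disjoint from $\widetilde J^{a'}$, and $S=O\cap\Xi^{-1}(0)$. Inclusion, excision and $\Xi$ therefore give a homomorphism
$$
H_{n+1}(Z,\widetilde J^{a'})\to H_{n+1}(Z,Z\setminus S)\cong H_{n+1}(O,O\setminus S)\to H_{n+1}(\R^{n+1},\R^{n+1}\setminus\{0\})=\Z_2.
$$

By Proposition \ref{p:link2}, all zeros of $\Xi\circ\Phi$ lie in $\Phi^{-1}(O)$. So this homomorphism sends $\Phi_*[Y]$ to the degree of $\Xi\circ\Phi$ at $0$. Moving $\g$ linearly to $\g_k$ in the first component does not change the zero set, and it deforms $\Xi\circ\Phi$ into
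$$
(\zeta,\g)\mapsto\big(\Theta(\nu_{\varphi_{\zeta,\g_k}})-\z_1,\ \g-\g_k\big).
$$
This map has degree $1$ by Proposition \ref{p:link2}, which proves the claim.

\

\noindent{\bf Conclusion.} By Proposition \ref{p:morse}, $\widetilde J$ has a critical point $(v,\g)$ with value in $[a,b']$ and Morse index at most $n+1$. It solves \eqref{Pv} with mass $\psi'(\g)\ge I$, and the index of $E_\g$ at $v$ is also at most $n+1$. Proposition \ref{p:comp2} gives $\g\le\Gamma$. Hence the mass is exactly $I$, and
$$
J(v,\g)\ge(\theta kc_*-5K\tau)\,\omega_k.
$$
Letting $k\to\infty$, we obtain solutions of \eqref{P} along which $J\to+\infty$. By Lemma \ref{l:gs}, their values of $\g$ tend to $+\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, {\em Comm. Pure Appl. Math.} 41 (1988).

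\bibitem{BaL} A. Bahri, P.-L. Lions, Solutions of superlinear elliptic equations and their Morse indices, {\em Comm. Pure Appl. Math.} 45 (1992).

\bibitem{BM} C. Bandle, M. Marcus, A priori estimates and the boundary values of solutions for a problem arising in plasma physics, {\em Nonlinear Anal.} 7 (1983).

\bibitem{BJ} D. Bartolucci, A. Jevnikar, On the uniqueness and monotonicity of solutions of free boundary problems, arXiv:2006.04770.

\bibitem{BJWW} D. Bartolucci, A. Jevnikar, J. Wei, R. Wu, Sharp spectral estimates for free boundary problems arising in plasma physics, {\em Differential Integral Equations} 39 (2026), arXiv:2604.01895.

\bibitem{BJMR} L. Battaglia, A. Jevnikar, A. Malchiodi, D. Ruiz, A general existence result for the Toda system on compact surfaces, {\em Adv. Math.} 285 (2015).

\bibitem{BB} H. Berestycki, H. Brezis, On a free boundary problem arising in plasma physics, {\em Nonlinear Anal.} 4 (1980).

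\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations, I. Existence of a ground state, {\em Arch. Rational Mech. Anal.} 82 (1983).

\bibitem{BCL} A. Blanchet, J. A. Carrillo, Ph. Lauren\c cot, Critical mass for a Patlak--Keller--Segel model with degenerate diffusion in higher dimensions, {\em Calc. Var. Partial Differential Equations} 35 (2009).

\bibitem{CL} W. Chen, C. Li, Prescribing Gaussian curvatures on surfaces with conical singularities, {\em J. Geom. Anal.} 1 (1991).

\bibitem{CM} P. Cosentino, F. Malizia, Simplicity and boundary behavior of spike sequences for a superlinear problem in plasma physics, arXiv:2505.21402.

\bibitem{DJLW} W. Ding, J. Jost, J. Li, G. Wang, Existence results for mean field equations, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).

\bibitem{Dj} Z. Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, {\em Commun. Contemp. Math.} 10 (2008).

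\bibitem{DM} Z. Djadli, A. Malchiodi, Existence of conformal metrics with constant $Q$-curvature, {\em Ann. of Math.} 168 (2008).

\bibitem{EL} M. J. Esteban, P.-L. Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, {\em Proc. Roy. Soc. Edinburgh Sect. A} 93 (1982).

\bibitem{Fa} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$, {\em J. Math. Pures Appl.} 87 (2007).

\bibitem{FW} M. Flucher, J. Wei, Asymptotic shape and location of small cores in elliptic free-boundary problems, {\em Math. Z.} 228 (1998).

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, {\em Comm. Math. Phys.} 68 (1979).

\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, {\em Comm. Partial Differential Equations} 6 (1981).

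\bibitem{HMR} P. Hilton, G. Mislin, J. Roitberg, {\em Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{Je} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, {\em Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999).

\bibitem{LS} A. C. Lazer, S. Solimini, Nontrivial solutions of operator equations and Morse indices of critical points of min-max type, {\em Nonlinear Anal.} 12 (1988).

\bibitem{LP} Y. Li, S. Peng, Multi-peak solutions to two types of free boundary problems, {\em Calc. Var. Partial Differential Equations} 54 (2015).

\bibitem{LL} E. H. Lieb, M. Loss, {\em Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{MP} A. Marino, G. Prodi, Metodi perturbativi nella teoria di Morse, {\em Boll. Un. Mat. Ital.} 11 (1975).

\bibitem{Or} R. Ortega, Nonexistence of radial solutions of two elliptic boundary value problems, {\em Proc. Roy. Soc. Edinburgh Sect. A} 114 (1990).

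\bibitem{PR} L. E. Payne, M. E. Rayner, An isoperimetric inequality for the first eigenfunction in the fixed membrane problem, {\em Z. Angew. Math. Phys.} 23 (1972).

\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, {\em Acta Math.} 160 (1988).

\bibitem{ST} T. Suzuki, R. Takahashi, Critical blowup exponent to a class of semilinear elliptic equations with constraints in higher dimension -- local properties, {\em Ann. Mat. Pura Appl.} 195 (2016).

\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976).

\bibitem{Te} R. Temam, A non-linear eigenvalue problem: the shape at equilibrium of a confined plasma, {\em Arch. Rational Mech. Anal.} 60 (1975).

\bibitem{Th} R. Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables, {\em Comment. Math. Helv.} 28 (1954).

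\bibitem{WY} G. Wang, D. Ye, On a nonlinear elliptic equation arising in a free boundary problem, {\em Math. Z.} 244 (2003).

\bibitem{We} J. Wei, Multiple condensations for a nonlinear elliptic equation with sub-critical growth and critical behaviour, {\em Proc. Edinb. Math. Soc.} 44 (2001).

\bibitem{Wo} G. Wolansky, Critical behaviour of semi-linear elliptic equations with sub-critical exponents, {\em Nonlinear Anal.} 26 (1996).

\end{thebibliography}

\end{document}
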